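# A Short Construction of $\mu$-Complete Souslin Trees on $\mu^+$

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We give a short, self-contained proof of the theorem of Kojman and Shelah that a $\mu$-complete Souslin tree on $\mu^+$ exists whenever $\mu^{<\mu}=\mu$, $2^\mu=\mu^+$, and some stationary subset of $\{\alpha<\mu^+:\mathrm{cf}\,\alpha<\mu\}$ does not reflect.

**Introduction.** Jensen [J] showed how to build Souslin trees from diamond and square. Gregory [G] obtained a Souslin tree on $\mu^+$ from the hypotheses in the abstract. His construction omits limits of branches at levels of small cofinality, so the tree is not $\mu$-complete. Kojman and Shelah [KjSh] proved that the same hypotheses give a $\mu$-complete tree. Rinot [R1] later obtained complete Souslin trees from GCH and $\square(\mu^+)$, and in [R2] he found a sufficient condition for Souslin trees which covers both this hypothesis and Gregory's. The method of [KjSh], and of the later work on the proxy principles of Brodsky and Rinot [BR1], [BR2], is to produce a ladder system with guessing and coherence properties and then to build a tree from it.

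We prove the Kojman–Shelah theorem (Corollary 5 below) without producing such a system. One sequence of ladders, avoiding the non-reflecting set, is fixed at the start and never changed. Any sequence of guesses determines a $\mu$-complete tree (Theorem 2 below). We try at most $\omega$ sequences of guesses and show that one of the resulting trees is Souslin (Theorem 3 below). The only other ingredient is Gregory's diamond lemma, whose proof we include (Fact 4 below).

The difficulty is that a $\mu$-complete tree can be pruned only at levels of cofinality $\mu$, whereas diamond is available at levels of smaller cofinality. We therefore assemble the canonical branch to a level out of canonical branches to lower levels, so that it inherits the effect of guesses made lower down. A wrong guess may make the branch skip a correct one. After each unsuccessful attempt we discard the levels whose guesses did not help, and an induction shows that this eventually removes the interference.

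Several ideas are borrowed. Climbing a ladder to define a canonical branch goes back to [J] and [G], and is developed systematically in [BR1] and [BR2]. From [KjSh] we take the use of low guesses for pruning at cofinality $\mu$, and the plan of making $\omega$ attempts while one diamond guesses all the counterexamples. That plan is in the tradition of Shelah's club guessing [Sh]. The passage from $\delta$ to $\min(C_\delta\setminus\alpha)$ is a step of Todorcevic's walks [T]. Our contribution is to apply the corrections to the trees themselves. The induction in Claim 3.2 then does the work for which [KjSh] modifies the ladders, proves their coherence and counts their initial segments.

**1. Notation:** (1) Throughout, $\mu=\mu^{<\mu}$ is uncountable, and $\lambda=\mu^+=2^\mu$. In particular $\mu$ is regular.

(2) A *tree* is a set $T\subseteq{}^{<\lambda}2$ which is closed under initial segments, ordered by inclusion. The length of $x$ is $\mathrm{Lev}(x)$. We write $T_\alpha=T\cap{}^\alpha2$ and $T(\alpha)=T\cap{}^{<\alpha}2$. A *$\lambda$-tree* has $0<|T_\alpha|\le\mu$ for all $\alpha<\lambda$. It is *$\mu$-complete* if every increasing sequence of length $<\mu$ has an upper bound, and *Souslin* if it has no chain or antichain of size $\lambda$. It is *splitting* if $x^\frown0,\,x^\frown1\in T$ for all $x\in T$. In a splitting tree, the nodes which have just left a cofinal branch form an antichain of size $\lambda$. So a splitting $\lambda$-tree which is not Souslin has an antichain of size $\lambda$.

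(3) $S\subseteq\lambda$ is a stationary set of nonzero limit ordinals which is *non-reflecting*: $S\cap\delta$ is non-stationary in $\delta$ for every $\delta<\lambda$ of uncountable cofinality. For each nonzero limit $\delta<\lambda$ fix a club $C_\delta\subseteq\delta$ of order type $\mathrm{cf}\,\delta$ with $C_\delta\cap S=\emptyset$. (If $\mathrm{cf}\,\delta=\omega$, use successor ordinals.) Put $C_{\gamma+1}=\{\gamma\}$.

(4) $\diamondsuit(S)$ asserts that there are sets $Y_\delta\subseteq\delta$, for $\delta\in S$, such that $\{\delta\in S:X\cap\delta=Y_\delta\}$ is stationary for every $X\subseteq\lambda$.

**2. Theorem:** *Let $R\subseteq S$, and let $A_\delta\subseteq{}^{<\lambda}2$ be given for each $\delta\in R$. There are a splitting $\mu$-complete $\lambda$-tree $T$ and nodes $e(x,\delta)\in T_\delta$ extending $x$, for $x\in T$ and $\mathrm{Lev}(x)\le\delta<\lambda$, such that:*

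(a) *If $\mathrm{cf}\,\delta=\mu$, then $T_\delta=\{e(x,\delta):x\in T(\delta)\}$.*

(b) *If $\delta\in R$ and $x\in T(\delta)$ has an extension in $A_\delta\cap T(\delta)$, then $e(x,\delta)$ extends a member of $A_\delta$.*

(c) *If $\delta\in\lambda\setminus R$, $\alpha\in S\cap\delta$ and $\beta=\min(C_\delta\setminus\alpha)$, then for every $x\in T(\alpha)$ there is $z\in T(\alpha)$ with $e(z,\beta)\subseteq e(x,\delta)$.*

**Discussion:** The levels in $R$ act on their guesses, by (b). The other levels pass on what was achieved below them, by (c). It is important in (c) that $z$ is still below level $\alpha$, and that $\beta$ depends only on $\alpha$ and $\delta$, not on the tree.

**Proof:** We define $T_\delta$ and the nodes $e(x,\delta)$ by recursion on $\delta$. For $x\in T_\delta$ we always put $e(x,\delta)=x$. Let $T_0=\{\emptyset\}$. If $\delta=\gamma+1$, let $T_\delta$ consist of both immediate successors of each node of $T_\gamma$, and let $e(x,\delta)=e(x,\gamma)^\frown0$ for $x\in T(\delta)$.

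Let $\delta$ be a nonzero limit and $x\in T(\delta)$. If $\delta\in R$ and $x$ has an extension in $A_\delta\cap T(\delta)$, let $x_0$ be such an extension. Otherwise let $x_0=x$. Let $\langle\gamma_i:i<\mathrm{cf}\,\delta\rangle$ be the increasing, continuous enumeration of $\{\mathrm{Lev}(x_0)\}\cup(C_\delta\setminus\mathrm{Lev}(x_0))$. Define
$$x_{i+1}=e(x_i,\gamma_{i+1}),\qquad x_i=\bigcup_{j<i}x_j\ \text{ for limit } i,\qquad e(x,\delta)=\bigcup_{i<\mathrm{cf}\,\delta}x_i .$$
If $\mathrm{cf}\,\delta=\mu$, define $T_\delta$ by (a). If $\mathrm{cf}\,\delta<\mu$, let $T_\delta$ consist of all $y\in{}^\delta2$ whose proper initial segments lie in $T(\delta)$.

By induction on $i$ we have $x_i\in T_{\gamma_i}$. Indeed, at a limit $i<\mathrm{cf}\,\delta\le\mu$ the ordinal $\gamma_i$ has cofinality $<\mu$, so every branch through $T(\gamma_i)$ received its limit. Thus the recursion goes through, and $e(x,\delta)\in T_\delta$.

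If $\mathrm{cf}\,\delta=\mu$, then $|T_\delta|\le|T(\delta)|\le\mu$. At any other limit level a node is determined by its restrictions to the ordinals in $C_\delta$, so $|T_\delta|\le\mu^{<\mu}=\mu$. Hence $T$ is a $\lambda$-tree. By construction it is splitting and $\mu$-complete, and satisfies (a) and (b).

We check (c). If $\delta$ is a successor, then $\delta=\beta+1$ and $z=x$ works. If $\delta$ is a limit, then $x_0=x$ because $\delta\notin R$, so $\gamma_0<\alpha$. The set of the $\gamma_i$ is closed and unbounded in $\delta$, and it omits $\alpha$ because $\alpha\in S$. So there is $i$ with $\gamma_i<\alpha<\gamma_{i+1}=\beta$. Take $z=x_i$. $\dashv$ 2

We now find guesses for which the tree is Souslin.

**3. Theorem:** *If $\diamondsuit(S)$ holds, then there is a $\mu$-complete Souslin tree on $\lambda$.*

**Proof:** Suppose there is none. Fix a diamond sequence $\langle Y_\delta:\delta\in S\rangle$ and a bijection $\pi:\omega\times{}^{<\lambda}2\to\lambda$. For $n<\omega$ and $\delta\in S$ put
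$$A^n_\delta=\{y:\pi(n,y)\in Y_\delta\}.$$

We define sets $S=S_0\supseteq S_1\supseteq\cdots$. Given $S_n$, apply Theorem 2 to $R=S_n$ and the sets $A^n_\delta$, obtaining $T^n$ and $e_n$. As $T^n$ is not Souslin, it has a maximal antichain $B_n$ of size $\lambda$. Let $D_n$ be the set of nodes of $T^n$ which extend a member of $B_n$, and put
$$S_{n+1}=\{\delta\in S_n: e_n(x,\delta)\in D_n\text{ for all }x\in T^n(\delta)\}.$$
The set $D_n$ is upward closed in $T^n$, and every node of $T^n$ has an extension in it. However, *$D_n$ contains no level of $T^n$*: for each $\delta<\lambda$ some $b\in B_n$ has $\mathrm{Lev}(b)>\delta$, and then $b{\restriction}\delta\notin D_n$.

Let $S_\omega=\bigcap_{n<\omega}S_n$.

**3.1 Claim:** *$S_\omega$ is stationary.*

**Proof:** For each $n$ and $x\in T^n$ choose $d_n(x)\in D_n$ extending $x$. The levels of the trees have size at most $\mu$, so there is a club $E\subseteq\lambda$ such that
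$$\mathrm{Lev}(d_n(x))<\delta\quad\text{and}\quad\pi(n,d_n(x))<\delta$$
whenever $\delta\in E$, $n<\omega$ and $x\in T^n(\delta)$. Let $X=\{\pi(n,y):n<\omega,\ y\in D_n\}$. Stationarily many $\delta\in S\cap E$ satisfy $X\cap\delta=Y_\delta$.

Fix such a $\delta$. For every $n$ we have $A^n_\delta\subseteq D_n$, and $d_n(x)\in A^n_\delta\cap T^n(\delta)$ for all $x\in T^n(\delta)$. So by (b), $\delta\in S_n$ implies $\delta\in S_{n+1}$. Since $\delta\in S_0$, it follows that $\delta\in S_\omega$. $\dashv$ 3.1

**3.2 Claim:** *Let $\alpha\in S_\omega$ and $\alpha\le\delta<\lambda$. Then for all sufficiently large $n$,*
$$e_n(x,\delta)\in D_n\quad\text{for every }x\in T^n(\alpha).\tag{$*$}$$

**Proof:** Fix $\alpha$ and use induction on $\delta$. If $\delta\in S_\omega$, then $(*)$ holds for every $n$, by the definition of $S_{n+1}$.

If $\delta\notin S_\omega$, then $\delta>\alpha$. Let $\beta=\min(C_\delta\setminus\alpha)$, so that $\alpha\le\beta<\delta$. For all sufficiently large $n$ we have $\delta\notin S_n$ and, by the induction hypothesis, $e_n(z,\beta)\in D_n$ for every $z\in T^n(\alpha)$. For such $n$ and any $x\in T^n(\alpha)$, clause (c) says that $e_n(x,\delta)$ extends one of these nodes $e_n(z,\beta)$. Therefore $e_n(x,\delta)\in D_n$. $\dashv$ 3.2

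Let $\delta$ be the supremum of the first $\mu$ elements of $S_\omega$, so that $\mathrm{cf}\,\delta=\mu$. For each $\alpha\in S_\omega\cap\delta$ choose an $n$ satisfying $(*)$. Since $\mathrm{cf}\,\delta>\omega$, the same $n$ is chosen for unboundedly many $\alpha<\delta$. For this $n$ we have $e_n(x,\delta)\in D_n$ for all $x\in T^n(\delta)$. By (a), $D_n$ contains the level $T^n_\delta$, a contradiction. $\dashv$ 3

It remains to supply the diamond. The following fact comes from [G], and the second half of its proof is Kunen's argument for reducing many guesses to one (see [Ku], Chapter II, §7).

**4. Fact:** *If $\mathrm{cf}\,\delta<\mu$ for all $\delta\in S$, then $\diamondsuit(S)$ holds.*

**Proof:** Using $2^\mu=\lambda$, list the subsets of $\mu\times\lambda$ of size at most $\mu$ as $\langle b_\xi:\xi<\lambda\rangle$. For $\delta\in S$, use $\mu^{<\mu}=\mu$ to list as $\langle P^i_\delta:i<\mu\rangle$ all unions of fewer than $\mu$ members of $\{b_\xi:\xi<\delta\}$. Put $Y^i_\delta=\{\gamma<\delta:(i,\gamma)\in P^i_\delta\}$.

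Suppose that $\langle Y^i_\delta:\delta\in S\rangle$ fails to be a diamond sequence for every $i<\mu$. Choose sets $X_i\subseteq\lambda$ and clubs $E_i$ such that $X_i\cap\delta\ne Y^i_\delta$ for all $\delta\in S\cap E_i$. Let $X=\bigcup_{i<\mu}\{i\}\times X_i$. Club many $\delta$ satisfy $X\cap(\mu\times\gamma)\in\{b_\xi:\xi<\delta\}$ for all $\gamma<\delta$. Pick such a $\delta$ in $S\cap\bigcap_{i<\mu}E_i$. As $\mathrm{cf}\,\delta<\mu$, there is $i$ with $X\cap(\mu\times\delta)=P^i_\delta$. Then $X_i\cap\delta=Y^i_\delta$, a contradiction. $\dashv$ 4

**5. Corollary** (Kojman and Shelah): *Assume $\mu^{<\mu}=\mu$ and $2^\mu=\mu^+$. If some stationary subset of $\{\alpha<\mu^+:\mathrm{cf}\,\alpha<\mu\}$ is non-reflecting, then $\mu^+$ carries a $\mu$-complete Souslin tree.*

**Proof:** Let $S$ consist of the nonzero limit ordinals of the given set. Then $S$ is stationary and non-reflecting. Its members have infinite cofinality below $\mu$, so $\mu$ is uncountable, and the assumptions of Notation 1 hold. Apply Fact 4 and Theorem 3. $\dashv$ 5

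**6. Remark:** The restriction on the cofinalities of members of $S$ is used only in Fact 4. Since $\{\delta<\mu^+:\mathrm{cf}\,\delta=\mu\}$ does not reflect, Theorem 3 also covers the classical case of a diamond on that set.

**7. Problem:** Non-reflection enters our proof only through clause (c) of Theorem 2, and the argument as it stands does not reach the weaker hypotheses of [R2]. Can Claim 3.2 be adapted to give an equally direct proof under those hypotheses?
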